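\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large solutions in general domains]{Uniqueness of large solutions of semilinear equations with Hardy potential in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^N$, $N\ge2$, and let $\mu>0$. Put
\[
L_\mu=\Delta+\mu/\delta^2,\qquad \delta(x)=\dist(x,\R^N\setminus\Omega)\quad(x\in\R^N).
\]
We consider the equations
\[ -L_\mu u+f(u)=0, \tag{NE}\]
\[ -\Delta u+f(u)=0. \tag{NE0}\]
A positive solution in $\Omega$ is \emph{large} if $u(x)\to\infty$ as $\delta(x)\to0$. Our basic hypothesis is
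\[
f\in C[0,\infty),\quad h(t):=f(t)/t\ \text{ is positive and non-decreasing on }(0,\infty). \tag{F}
\]
It holds for every convex $f$ with $f(0)=0$ and $f>0$ on $(0,\infty)$. With $F(t)=\int_0^tf$, the Keller--Osserman condition \cite{K,O} reads
\[ \int_1^\infty F(t)^{-1/2}\,dt<\infty. \tag{KO}\]
Since $\frac t2f(\frac t2)\le F(t)\le tf(t)$, it is equivalent to the finiteness of
\begin{equation}\label{Theta}
\Theta(t):=\frac1{\sqrt{h(t)}}+\int_t^\infty\frac{ds}{\sqrt{sf(s)}},\qquad t>0.
\end{equation}
Under (F) and (KO), $h(t)\to\infty$ and $\Theta(t)$ decreases to $0$ as $t\to\infty$.

Marcus \cite{M} studied (NE) for convex, increasing, superlinear $f\in C^1$, under the assumption
\begin{equation}\label{F2}
h(u)\le C\delta^{-2}\quad\text{for all positive solutions $u$ of (NE0)},
\end{equation}
which is stronger than (KO). In Lipschitz domains his results give existence of a large solution for all $\mu\ge0$, and uniqueness for $0\le\mu<1/4$. His main theorem gives uniqueness for every $\mu>0$ if $\Omega$ is of class $C^2$ and $f$ satisfies three further growth conditions. One of these is that, for some $c>1$,
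\begin{equation}\label{doubling}
2h(t)\le h(ct)\quad\text{for all large }t.
\end{equation}

We show that (F) and (KO) suffice, and that the regularity of $\partial\Omega$ can be replaced by a relation between $\mu$ and the codimension of the complement of $\Omega$. Given $k\in[0,N]$, we say that $\Omega$ satisfies (D$_k$) if there are $c_0,r_0>0$ such that
\[
\big|\{x\in B_r(y):\delta(x)\le t\}\big|\ge c_0\,r^{N-k}t^k
\qquad\forall y\in\partial\Omega,\ \ 0<t\le r\le r_0. \tag{D$_k$}
\]
The set on the left includes $B_r(y)\setminus\Omega$, so Lipschitz domains satisfy (D$_0$). It also includes $B_t(y)$, so \emph{every} domain satisfies (D$_N$). If $\R^N\setminus\Omega$ has finitely many components and none of them is a point, then (D$_{N-1}$) holds, because the complement meets all spheres $\partial B_\rho(y)$ with $\rho\le r_0$, for some $r_0>0$.

Our results are the following.

\begin{theorem}\label{exist}
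Let $\Omega$ be any bounded domain, let $\mu>0$ and assume {\rm(F)}. Then {\rm(NE)} has a large solution if and only if {\rm(KO)} holds.
\end{theorem}

\begin{theorem}\label{Main}
Assume {\rm(F)} and {\rm(KO)}. Let $\Omega$ be a bounded domain satisfying {\rm(D$_k$)} and let
\begin{equation}\label{threshold}
\mu>\frac{(k-2)_+^2}{4}.
\end{equation}
Then {\rm(NE)} has exactly one large solution $U$, and there is $C>1$ such that
\begin{equation}\label{bounds}
C^{-1}\delta\le\Theta(U)\le C\delta\quad\text{in }\Omega.
\end{equation}
In particular these conclusions hold:
\begin{enumerate}
\item[(a)] for all $\mu>0$, in every bounded Lipschitz domain;
\item[(b)] for all $\mu>0$, in every bounded planar domain;
\item[(c)] for all $\mu>(N-2)^2/4$, in every bounded domain of $\R^N$.
\end{enumerate}
\end{theorem}

We say that $\Omega$ has \emph{continuous boundary} if, near each boundary point and in suitable coordinates, it is the region above the graph of a continuous function. Such domains satisfy (D$_{N-1}$), so for $N\le3$ Theorem \ref{Main} applies to them for all $\mu>0$. In higher dimensions we have the following complement.

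\begin{theorem}\label{graph}
Let $\Omega$ be a bounded domain with continuous boundary. Assume {\rm(F)} and that, for some $p>1$, $f(t)/t^p$ is non-decreasing for large $t$. Then {\rm(NE)} has exactly one large solution for every $\mu>0$.
\end{theorem}

The last theorem shows that \eqref{threshold} is optimal for every integer $k\ge3$, and in particular that the constant in (c) is optimal. It also shows that monotonicity of $h$ cannot be replaced by monotonicity of $f$.

\begin{theorem}\label{sharp}
{\rm(i)} Let $\Sigma\subset B_1$ be a smooth compact submanifold without boundary, of codimension $k\ge3$ (a point if $k=N$). Then $\Omega=B_1\setminus\Sigma$ satisfies {\rm(D$_k$)}. If $0<\mu\le(k-2)^2/4$ and $f(t)=t^p$ with $1<p<N/(N-2)$, then {\rm(NE)} has at least two large solutions in $\Omega$.

{\rm(ii)} Let $\Omega=B_1$ and let $\mu$ be sufficiently large. There is $f\in C^\infty[0,\infty)$, with $f(0)=0$, $f'>0$ on $(0,\infty)$ and $f(t)=Ct^2$ for large $t$, for which {\rm(NE)} has at least two large solutions.
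\end{theorem}

\begin{remark}
Under \eqref{doubling} one has $\Theta\asymp h^{-1/2}$ at infinity, and \eqref{bounds} becomes $h(U)\asymp\delta^{-2}$. Thus the upper bound $U\le Ch^{-1}(\delta^{-2})$ of \cite{M} has a matching lower bound near $\partial\Omega$. For $f(t)=e^t-1$ we obtain
\[
U=2\log(1/\delta)+\log\log(1/\delta)+O(1).
\]
Theorem \ref{Main} also covers $f(t)=t\log^\alpha(1+t)$, $\alpha>2$, for which \eqref{F2} and \eqref{doubling} both fail. In that case $\log U\asymp\delta^{-2/(\alpha-2)}$ near $\partial\Omega$.
\end{remark}

\begin{remark}
Theorem \ref{graph} applies to all the nonlinearities in the main theorem of \cite{M}. Indeed, for convex $f$ the function $t^2h'(t)$ is non-decreasing, so \eqref{doubling} gives $\frac12h(t)\le h(t)-h(t/c)\le(c-1)th'(t)$ for large $t$. We do not know whether Theorem \ref{graph} holds under (F) and (KO) alone when $N\ge4$ and $\mu\le(N-3)^2/4$.
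\end{remark}

Large solutions of (NE) in smooth domains were considered by Bandle, Moroz and Reichel, for powers in \cite{BMR1} and for $e^u$ in \cite{BMR2}. The latter function does not satisfy (F). For powers, uniqueness in smooth domains beyond the Hardy constant is due to Du and Wei \cite{DW}. The number $(N-2)^2/4$ is the known dividing value for isolated singularities of $-\Delta u-\mu|x|^{-2}u+u^p=0$; see \cite{GV,Cir,WD}. The case $k=N$ of Theorem \ref{sharp}(i) is essentially contained in that theory.

For (NE0), uniqueness in non-smooth domains was obtained by local translations in \cite{MV97,MV03,LMV}. We borrow this device for Theorem \ref{graph}. Another approach, due to Costin, Dupaigne and Goubet \cite{CDG} and recently extended by Kim \cite{Kim}, deduces uniqueness from a gradient bound of the type $|\nabla u|^2\le2F(u)$ (see \cite{Mo,BM}) together with the convexity of a power of $F$.

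The proof of Theorem \ref{Main} is in the spirit of this second approach. We first show that every large solution satisfies $h(u)\ge c\delta^{-2}$. This is the only place where (D$_k$) is used, and the test function involved is familiar from work on Hardy's inequality and dimension \cite{KZ,Le}. Next we prove an interior gradient estimate of Cheng--Yau type \cite{CY} with sharp leading coefficient. Finally we construct a function of $u$ which is a supersolution, equals $e^\eps u$ on a prescribed compact set, and blows up on a level set of $u$. This construction requires no convexity.

\section{Proof of Theorem \ref{exist}}

We assume (F) in Sections 2--4. Subsolutions and supersolutions of (NE) are non-negative, locally Lipschitz functions satisfying the corresponding inequality in the weak sense. Solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$. We use the method of sub- and supersolutions freely. In particular, under (KO) the Dirichlet problem with positive continuous data has a positive solution in every smooth domain $D\Subset\Omega$, since large constants are supersolutions there.

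The first lemma is a standard comparison principle; cf.\ \cite{BO}.

\begin{lemma}\label{comp}
Let $w$ be a subsolution and $z$ a positive supersolution in an open set $D\subset\Omega$. If $\limsup_{x\to\partial D}w/z\le1$, then $w\le z$ in $D$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be Lipschitz with compact support in $D$. Test the inequalities for $w$ and $z$ with $z\varphi$ and $w\varphi$ respectively, and subtract. This gives
\begin{equation}\label{picone}
\int z^2\,\nabla(w/z)\cdot\nabla\varphi+\int\big(zf(w)-wf(z)\big)\varphi\le0.
\end{equation}
For $\lambda>1$ we may take $\varphi=(w/z-\lambda)_+$. The second integral is then non-negative by (F). Hence $\nabla\varphi=0$, so $\varphi=0$. Let $\lambda\downarrow1$.
\end{proof}

Next we record the Keller--Osserman estimate in the form we need.

\begin{lemma}\label{upper}
Assume {\rm(KO)}. If $w$ is a positive subsolution in $B_r(x_0)$, where $0<r\le\delta(x_0)/2$, then $r\le C(N,\mu)\,\Theta(w(x_0))$.
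\end{lemma}

\begin{proof}
It suffices to show that $r\le C\Theta(m)$ for $0<m<w(x_0)$. This is clear if $h(m)\le2\mu r^{-2}$. Otherwise $\mu\delta^{-2}\le h(m)/2$ in $B_r(x_0)$. Let $y$ solve $y''=f(y)/(2N)$, $y(0)=m$, $y'(0)=0$. It blows up at
\[
R=\sqrt N\int_m^\infty(F(t)-F(m))^{-1/2}dt\le2\sqrt N\,\Theta(m).
\]
Here we bounded $F(t)-F(m)$ from below by $(t-m)f(m)$ for $t\le2m$, and by $\frac t2f(\frac t2)$ for $t\ge2m$. Since $y'(\rho)\le\rho y''(\rho)$, the function $z=y(|x-x_0|)$ satisfies $\Delta z\le f(z)/2$. If $R<r$, then $z$ is a supersolution in $B_R(x_0)$, and Lemma \ref{comp} gives $w(x_0)\le m$, which is false. Thus $r\le R$.
\end{proof}

The following lemma uses the positivity of $\mu$.

\begin{lemma}\label{decay}
Put $\gamma=\mu/(2N+8)$. Let $u$ be a positive supersolution in an open set $D\subset\Omega$, with $u\to\infty$ at $\partial D$. If $x_0\in D$, $R\ge\delta(x_0)$ and $h(u(x_0))\le\gamma R^{-2}$, then
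\[
\inf_{D\cap B_R(x_0)}u\le\big(\delta(x_0)/R\big)^\gamma u(x_0).
\]
\end{lemma}

\begin{proof}
Take $m>u(x_0)$ with $h(m)\le2\gamma R^{-2}$, and put
\[
\rho(x)=\big(\delta(x_0)^2+|x-x_0|^2\big)^{1/2},\qquad w=m\big(\delta(x_0)/\rho\big)^\gamma.
\]
In $D\cap B_R(x_0)$ we have $\delta^2\le2\rho^2$, $\rho^2\le2R^2$ and $\Delta w\ge-\gamma N\rho^{-2}w$. Therefore
\[
L_\mu w\ge(\mu/2-\gamma N)\rho^{-2}w=4\gamma\rho^{-2}w\ge h(m)w\ge f(w).
\]
Since $w(x_0)>u(x_0)$ and $w$ is bounded, Lemma \ref{comp} shows that $u<w$ at some point of $D\cap\partial B_R(x_0)$. At that point $w\le m(\delta(x_0)/R)^\gamma$. Let $m\downarrow u(x_0)$.
\end{proof}

\noindent\textit{Completion of the proof.}
Assume (KO), and let $D_n\Subset D_{n+1}$ be smooth domains exhausting $\Omega$. By Lemmas \ref{comp} and \ref{upper}, the solutions in $D_n$ with boundary value $j$ increase, as $j\to\infty$, to a solution $U_n$ which tends to $\infty$ at $\partial D_n$. By Lemma \ref{comp}, $U_n\ge U_{n+1}$ in $D_n$, and $U_n$ dominates every subsolution defined in $\Omega$. One such subsolution is $\exp(\sqrt{h(1)}\,(x_1-b))$, where $b=\sup_\Omega x_1$. Hence $U_n\ge m_0>0$ with $m_0$ independent of $n$. Thus $U=\lim U_n$ is a positive solution which dominates every subsolution in $\Omega$. We call it the \emph{maximal solution}.

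Let $M>0$ and $R=(\gamma/h(M))^{1/2}$. Suppose that $U(x_0)<M$ and $\delta(x_0)\le R$. Lemma \ref{decay}, applied to $U_n$ with $n$ large, gives $m_0\le(\delta(x_0)/R)^\gamma M$. Hence $\delta$ is bounded away from zero on $\{U<M\}$, and $U$ is large.

If (KO) fails, the solution of $y''=f(y)$, $y(0)=m>0$, $y'(0)=0$ exists on all of $\R$. Then $y(x_1)\ge m$ is a bounded subsolution in $\Omega$. By Lemma \ref{comp}, a large solution would satisfy $u\ge m$ for every $m$, which is impossible. \qed

\section{Proof of Theorem \ref{Main}}

In this section the hypotheses of Theorem \ref{Main} are in force, $U$ is the maximal solution, and $u$ is an arbitrary large solution. We shall prove that $u=U$.

\begin{lemma}\label{lower}
There is $c>0$ such that $h(u)\ge c\,\delta^{-2}$ in $\Omega$.
\end{lemma}

\begin{proof}
We claim that there is $\eps\in(0,1)$ such that, for all $y\in\partial\Omega$ and $r\le r_0$, the first Dirichlet eigenvalue $\lambda$ of $-\Delta-\mu(\delta+\eps r)^{-2}$ in the whole ball $B_{2r}(y)$ satisfies
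\begin{equation}\label{eigen}
\lambda\le-r^{-2}.
\end{equation}
By scaling we may take $r=1$. Using \eqref{threshold}, fix $a$ with $(k-2)_+/2<a<\sqrt\mu$. Put
\[
\xi=\min\{1,(2-|x-y|)_+\},\qquad X=\frac{\xi}{\delta+\eps},\qquad \varphi=\xi^{a+1}(\delta+\eps)^{-a}.
\]
Then $|\nabla\varphi|\le aX^{a+1}+(a+1)X^a$, $\varphi\le X^a$ and $\varphi/(\delta+\eps)=X^{a+1}$. Since $a^2<\mu$,
\[
|\nabla\varphi|^2+\varphi^2-\mu(\delta+\eps)^{-2}\varphi^2\le C-c'X^{2a+2},
\]
where $C,c'>0$ depend only on $a$ and $\mu$. By (D$_k$),
\[
\int X^{2a+2}\ge c_0\eps^k(2\eps)^{-2a-2},
\]
and this tends to $\infty$ as $\eps\to0$ because $2a+2>k$. The claim follows.

Let $\phi>0$ be the first eigenfunction, with $\max\phi=1$. As $-\mu(\eps r)^{-2}\le\lambda<0$, we have $|\Delta\phi|\le\mu(\eps r)^{-2}\phi$. The global gradient estimate shows that a maximum point of $\phi$ lies at a distance comparable to $r$ from $\partial B_{2r}(y)$. Harnack's inequality then gives $\phi\ge c_1$ on $\overline B_r(y)$, with $c_1=c_1(N,\mu,\eps)>0$.

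If $h(m)\le r^{-2}$, then by \eqref{eigen} $m\phi$ is a subsolution in $\Omega\cap B_{2r}(y)$. It is bounded and vanishes on $\partial B_{2r}(y)$, so $m\phi\le u$ by Lemma \ref{comp}. As $y$ is arbitrary,
\begin{equation}\label{rough}
r\le r_0,\ \ h(m)\le r^{-2}\quad\Longrightarrow\quad u\ge c_1m\ \text{ in }\{x\in\Omega:\delta(x)\le r\}.
\end{equation}

Fix $K\ge1$ with $K^{-\gamma}<c_1$. Let $x_0\in\Omega$ satisfy $R:=K\delta(x_0)\le r_0/2$, and suppose that $h(u(x_0))\le\min\{\gamma,\frac14\}R^{-2}$. Then \eqref{rough}, with $r=2R$ and $m=u(x_0)$, gives $u\ge c_1u(x_0)$ in $\Omega\cap B_R(x_0)$. This contradicts Lemma \ref{decay}. The assertion therefore holds where $\delta\le r_0/(2K)$. On the rest of $\Omega$ it holds by compactness.
\end{proof}

From now on we write
\[
v=\log u,\qquad H(s)=h(e^s),\qquad V=\mu\delta^{-2},
\]
so that (NE) becomes
\begin{equation}\label{logeq}
\Delta v+|\nabla v|^2=H(v)-V.
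\end{equation}
The next estimate is local, and is valid for every positive solution. It is essential that the coefficient of $\sqrt{H(v)}$ equals $1$.

\begin{lemma}\label{grad}
There is $C=C(N,\mu)$ such that
\[
|\nabla v|\le\sqrt{H(v)}+C/\delta\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Reduction.}
Given $x_0\in\Omega$, rescale $B_{\delta(x_0)/2}(x_0)$ to $B_1$. This multiplies $H$ and $V$ by $\delta(x_0)^2/4$, and we keep the same letters. Now $V\ge0$ and $|\nabla V|\le3\mu$ near $\overline B_1$. We must show that $|\nabla v(0)|\le\sqrt{H(v(0))}+C(N,\mu)$.

We may assume that $H$, $V$ and $v$ are smooth, the last two on $\overline B_1$. Indeed, mollification preserves the above properties of $V$ and the positivity and monotonicity of $H$. Solve the mollified equations for $u$ in $B_1$, with smooth boundary data converging uniformly to $u$. The solutions are smooth and lie between two fixed positive constants. A subsequence converges in $C(\overline B_1)\cap C^1_{\rm loc}(B_1)$, and the limit is $u$ by Lemma \ref{comp}.

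\smallskip
\textit{Step 2: A family of profiles.}
Fix $s_*<\min v$. For $\kappa>0$ define $P(s,\kappa)$, $s\ge s_*$, by
\begin{equation}\label{P}
PP_s+P^2=H(s)+\kappa P+\kappa^2,\qquad P(s_*,\kappa)=\kappa.
\end{equation}
Put $\beta=1+(H+\kappa^2)/P^2$. We have $P_s>0$ at $s_*$ and $P_{ss}=-\beta P_s+H'/P$, so $P_s>0$ throughout. It follows from \eqref{P} that $P$ exists for all $s\ge s_*$ and
\begin{equation}\label{P1}
\kappa\le P\le\sqrt H+2\kappa,\qquad 1\le\beta\le2+P_s/P.
\end{equation}
Differentiating in $\kappa$ we find
\begin{align*}
P_{s\kappa}&=-\beta P_\kappa+1+2\kappa/P,\\
P_{s\kappa\kappa}&=-\beta P_{\kappa\kappa}+2(\beta-1)P_\kappa^2/P+2/P-4\kappa P_\kappa/P^2,
\end{align*}
with $P_\kappa=1$ and $P_{\kappa\kappa}=0$ at $s_*$. The first equation gives $0\le P_\kappa\le3$. The second then gives $P_{s\kappa\kappa}\le\beta(18/\kappa-P_{\kappa\kappa})$. Hence
\begin{equation}\label{P2}
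0\le P_\kappa\le3,\qquad |P_{s\kappa}|\le3\beta\le6+3P_s/P,\qquad P_{\kappa\kappa}\le18/\kappa.
\end{equation}

\smallskip
\textit{Step 3: The maximum principle.}
Let $\theta=1/(40N)$ and $\kappa(x)=K/(1-|x|^2)$. There is $K_0=K_0(N,\mu)>0$ such that, for $K\ge K_0$,
\begin{equation}\label{cutoff}
|\nabla\kappa|\le\theta\kappa^2,\qquad|\Delta\kappa|\le\theta\kappa^3,\qquad|\nabla V|\le\theta\kappa^3\quad\text{in }B_1.
\end{equation}
Put $W=|\nabla v|$, and let $K$ be the least number in $[K_0,\infty)$ such that $W\le P(v,\kappa)$ in $B_1$. It exists because $P\ge\kappa$. By \eqref{P1} it suffices to prove that $K=K_0$.

Suppose that $K>K_0$. Since $P\ge\kappa\to\infty$ at $\partial B_1$, the minimality of $K$ implies that $W-P(v,\kappa)$ attains the maximum value $0$ at an interior point. We compute at this point, in coordinates such that $\nabla v=Pe_1$. The first order condition, \eqref{logeq} and \eqref{P} give
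\[
v_{11}=W_1=PP_s+P_\kappa\kappa_1,\qquad \Delta v=PP_s-\kappa P-\kappa^2-V.
\]
By \eqref{P2} and \eqref{cutoff}, $v_{11}-\Delta v\ge\kappa P$. As $W_j=v_{1j}$, we obtain
\[
|D^2v|^2-|\nabla W|^2\ge\sum_{i\ge2}v_{ii}^2\ge\frac{\kappa^2P^2}{N-1}.
\]
The identity $W\Delta W=|D^2v|^2-|\nabla W|^2+\nabla v\cdot\nabla\Delta v$ and \eqref{logeq} now yield
\[
\Delta W\ge\frac{\kappa^2P}{N-1}+H'P-V_1-2P^2P_s-2PP_\kappa\kappa_1.
\]
On the other hand, the second order condition gives
\[
\Delta W\le P^2P_{ss}+P_s\Delta v+2PP_{s\kappa}\kappa_1+P_{\kappa\kappa}|\nabla\kappa|^2+P_\kappa\Delta\kappa.
\]
Differentiating \eqref{P} in $s$, we see that
\[
P^2P_{ss}+P_s\Delta v=H'P-2P^2P_s-(\kappa^2+V)P_s.
\]
Combining the last three formulas with $V\ge0$ and \eqref{P1}--\eqref{cutoff}, we get
\begin{align*}
\kappa^2\Big(\frac P{N-1}+P_s\Big)
&\le V_1+2P(P_\kappa+P_{s\kappa})\kappa_1+P_{\kappa\kappa}|\nabla\kappa|^2+P_\kappa\Delta\kappa\\
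&\le\theta\kappa^3+2\theta\kappa^2(9P+3P_s)+18\theta^2\kappa^3+3\theta\kappa^3\\
&\le\theta\kappa^2(40P+6P_s).
\end{align*}
This contradicts the choice of $\theta$.
\end{proof}

Put
\[
\sigma(s)=H(s)^{-1/2},\qquad\Psi(s)=\int_s^\infty\sigma,
\]
so that $\Theta(e^s)=\sigma(s)+\Psi(s)$. By Lemma \ref{lower}, $\sigma(v)\le C\delta$. Lemma \ref{grad} then gives $|\nabla\Psi(v)|\le C$. Since $\Psi(v)\to0$ at $\partial\Omega$, integration along the segment to a nearest boundary point gives $\Psi(v)\le C\delta$. Hence
\begin{equation}\label{Thetalow}
\Theta(u)\le C\delta\quad\text{in }\Omega.
\end{equation}
Inserting this in Lemma \ref{grad} we obtain, for some $A\ge1$,
\begin{equation}\label{g}
|\nabla v|\le g(v),\qquad g:=\frac1\sigma+\frac A{\sigma+\Psi}.
\end{equation}
The function $g$ is continuous and non-decreasing on $\R$, and
\begin{equation}\label{g2}
\sqrt H\le g\le(1+A)\sqrt H,\qquad 0<\sigma-\frac1g\le\frac{A\sigma^2}\Psi.
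\end{equation}

The remaining two lemmas concern functions of one variable. The first says that, along a sequence, the effect of the second term in $g$ is no greater than that of a fixed translation.

\begin{lemma}\label{shift}
Let $\ell=4A^2$. There are arbitrarily large $s$ such that
\[
\int_s^\infty\frac{dt}{g(t)}>\Psi(s+\ell).
\]
\end{lemma}

\begin{proof}
Suppose that the reverse inequality holds for all large $s$. All the inequalities below are meant for large $s$. Put
\[
d(s)=\Psi(s)-\Psi(s+\ell)\ge \ell\sigma(s+\ell),\qquad J(s)=\int_s^\infty\Big(\sigma-\frac1g\Big).
\]
Then $0<d\le J\le\Psi$. By \eqref{g2}, $\Psi(s)\le(1+A)\Psi(s+\ell)$, that is, $d(s)\le A\Psi(s+\ell)$. Hence $\sigma/\Psi\le A/\ell$, and \eqref{g2} gives $-J'\le\sigma/4$. Therefore
\[
J(s+\ell)\ge J(s)-\tfrac14d(s)\ge\tfrac12d(s)\ge\tfrac\ell2\sigma(s+\ell).
\]
Thus $\sigma\le2J/\ell$. Using \eqref{g2} once more,
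\[
-\frac{J'}J\le\frac{2A}\ell\,\frac\sigma\Psi\le-\frac12\frac{\Psi'}\Psi.
\]
So the positive function $J/\sqrt\Psi$ is eventually non-decreasing. This is impossible, since $J/\sqrt\Psi\le\sqrt\Psi\to0$.
\end{proof}

\begin{lemma}\label{barrier}
Let $\eps\in(0,1)$ and $s_0\in\R$. There exist a finite number $s_\infty>s_0$ and a function $G\in C^{1,1}_{\rm loc}(-\infty,s_\infty)$ such that
\[
G(s)=s+\eps\ \text{ for }s\le s_0,\qquad G'\ge1,\qquad \lim_{s\to s_\infty}G(s)=\infty,
\]
and, for almost every $s<s_\infty$,
\begin{equation}\label{G}
\big((G'')_++G'(G'-1)\big)\,g(s)^2+G'H(s)\le H(G(s)).
\end{equation}
\end{lemma}

\begin{proof}
For $s<s_0$, \eqref{G} holds because $H$ is non-decreasing. We extend $G$ in two steps.

\smallskip
\textit{Step 1: Making $G(s)-s$ large.}
For $j\ge0$ put
\[
s_j=s_0+\frac{j\eps}2,\qquad n_j=\min\Big\{1,\frac{H(s_{j+2})}{H(s_{j+1})}-1\Big\}.
\]
Since $H$ is unbounded, $\sum n_j=\infty$. With $\eta=\frac14(1+A)^{-2}$, define
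\[
G'(s)=1+\eta n_j\min\{s-s_j,\,s_{j+1}-s\}\quad\text{on }[s_j,s_{j+1}].
\]
On this interval $|G''|\le\eta n_j$, $0\le G'-1\le\eta n_j\le1$, and $G(s)\ge s+\eps\ge s_{j+2}$. By \eqref{g2}, the left side of \eqref{G} is at most
\[
\big(3(1+A)^2\eta n_j+1+\eta n_j\big)H(s)\le(1+n_j)H(s_{j+1})\le H(s_{j+2})\le H(G(s)).
\]
Across the interval, $G(s)-s$ increases by $\eta n_j\eps^2/16$. We can therefore stop at a point $\bar s=s_j$ for which
\[
t_0:=G(\bar s)\ge\bar s+\ell+3,\qquad G'(\bar s)=1.
\]

\smallskip
\textit{Step 2: Blow-up.}
Define $q\ge0$ on $[t_0,\infty)$ by
\[
q(t)^2=2\int_{t_0}^te^{2(\tau-t)}H(\tau)\,d\tau.
\]
For $t>t_0$ we have $qq'+q^2=H$ and $q^2<H$. Hence $q'>0$ and
\[
\frac1q-\sigma=\frac{H-q^2}{q\sqrt H(\sqrt H+q)}\le\frac{q'}{2q^2}.
\]
If $t\ge t_0+1$, then $q(t)^2\ge(1-e^{-2})H(t-1)\ge H(t-1)/4$. For such $t$,
\begin{equation}\label{q}
\int_t^\infty\frac{d\tau}{q(\tau)}\le\Psi(t)+\frac1{2q(t)}\le\Psi(t)+\sigma(t-1)\le\Psi(t-2).
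\end{equation}

The function $\bar g(s)=\int_s^{s+1}g$ is $C^1$ and non-decreasing, and it satisfies $g(s)\le\bar g(s)\le g(s+1)$. Continue $G$ as the solution of
\[
G'=\max\{1,\ q(G)/\bar g(s)\},\qquad G(\bar s)=t_0,
\]
on its maximal interval $[\bar s,s_\infty)$. The right side is locally Lipschitz in $(s,G)$ and equals $1$ when $G$ is near $t_0$. So $G\in C^{1,1}_{\rm loc}(-\infty,s_\infty)$.

Almost everywhere on $\{G'=1\}$ we have $G''=0$, and \eqref{G} follows from $G(s)\ge s$. At points $s>\bar s$ where $G'>1$, we have $G'=q(G)/\bar g$ and $G''\le q(G)q'(G)/\bar g^2$. Since $H\le g^2\le\bar g^2$, the left side of \eqref{G} is there at most
\[
\big((G'')_++G'^2\big)\bar g^2\le q(G)q'(G)+q(G)^2=H(G).
\]

Suppose that $s_\infty=\infty$. For $s\ge\bar s+1$ we have $G(s)\ge t_0+1$, $G(s)\ge s+\ell+3$ and $1/\bar g\le G'/q(G)$. By \eqref{q},
\[
\int_{s+1}^\infty\frac1g\le\int_s^\infty\frac1{\bar g}\le\int_{G(s)}^\infty\frac1q\le\Psi(G(s)-2)\le\Psi(s+1+\ell).
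\]
This contradicts Lemma \ref{shift}. Hence $s_\infty<\infty$, and by maximality of the interval $G(s)\to\infty$ as $s\to s_\infty$.
\end{proof}

\noindent\textit{Completion of the proof.}
Fix $\eps\in(0,1)$ and $s_0>\min_\Omega v$, and take $G$ from Lemma \ref{barrier}. Since $u$ is large, the open set $D=\{v<s_\infty\}$ is relatively compact in $\Omega$. The function $z=e^{G(v)}$ belongs to $C^1(D)\cap W^{2,2}_{\rm loc}(D)$ and tends to $\infty$ at $\partial D$. By \eqref{logeq}, \eqref{g} and \eqref{G}, almost everywhere in $D$,
\[
\frac{L_\mu z}z=\big(G''+G'(G'-1)\big)|\nabla v|^2+G'H(v)-(G'-1)V\le H(G(v))=h(z),
\]
where the derivatives of $G$ are evaluated at $v$. The exceptional null set in \eqref{G} causes no difficulty. Indeed, $\nabla v=0$ almost everywhere on its preimage under $v$, so the first term is absent there, while $G'(s)H(s)\le H(G(s))$ holds for all $s$ by continuity.

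Thus $z$ is a supersolution in $D$. As $U$ is bounded on $D$, Lemma \ref{comp} gives $U\le z$. In particular
\[
U\le e^\eps u\quad\text{on }\{v\le s_0\}.
\]
Letting $s_0\to\infty$ and $\eps\to0$, we obtain $U\le u$, and so $u=U$. The bounds \eqref{bounds} follow from Lemma \ref{upper} and \eqref{Thetalow}. Finally, (a) is the case $k=0$, and (b) and (c) are the case $k=N$. \qed

\section{Proof of Theorem \ref{graph}}

We may assume that $1<p\le2$ and that $f(t)/t^p$ is non-decreasing for $t\ge t_1>0$. Then (KO) holds, and there is $c>0$ such that, for $b\ge a\ge t_1$,
\begin{equation}\label{gap}
b\big(h(b)-h(a)\big)\ge bh(b)\big(1-(a/b)^{p-1}\big)\ge(p-1)h(b)(b-a)\ge c(b-a)^p.
\end{equation}
Let $U$ be the maximal solution, let $u$ be a large solution, and put $z=U/u-1\ge0$. Denote by $\mathcal H\subset H^1_{\rm loc}(\Omega)$ the completion of the space of Lipschitz functions with compact support in $\Omega$, with respect to the norm
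\[
\|\varphi\|^2=\int_\Omega u^2\big(|\nabla\varphi|^2+\varphi^2\big).
\]

\medskip
\noindent\textbf{Part 1.} \textit{The function $z$ belongs to $\mathcal H$.}

Let $y\in\partial\Omega$, and let $e$ be the upward unit vector of the graph coordinates at $y$. Choose $r$ so small that translation by $\tau e$ maps $\overline\Omega\cap\overline B_{2r}(y)$ into $\Omega$ for all small $\tau>0$, and that $u\ge t_1$ in $\Omega\cap B$, where $B=B_r(y)$. For $x\in\Omega\cap B$ the ball $B_{\delta(x)}(x)$ is translated into $\Omega$, so $\delta(x+\tau e)\ge\delta(x)$. Hence $U_\tau=U(\cdot+\tau e)$ is a bounded subsolution in $\Omega\cap B$.

Put $w=(U_\tau-u)_+$ and $z_\tau=w/u$. These functions vanish near $\partial\Omega$. Let $\eta=\xi^{(p+1)/(p-1)}$, where $\xi\in C_c^\infty(B)$, $0\le\xi\le1$ and $\xi=1$ near $y$. Apply \eqref{picone} to the pair $U_\tau,u$ with $\varphi=\eta^2z_\tau$. Using \eqref{gap} and $|\nabla\eta|^2\le C\eta^{4/(p+1)}$, we obtain
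\[
\int u^2|\nabla(\eta z_\tau)|^2+c\int\eta^2w^{p+1}\le\int w^2|\nabla\eta|^2\le\frac c2\int\eta^2w^{p+1}+C,
\]
with $C$ independent of $\tau$. Thus $\eta z_\tau$ is bounded in $\mathcal H$. As $\tau\to0$ it converges to $\eta z$ locally uniformly in $\Omega$, so $\eta z\in\mathcal H$. Multiplication by functions in $C_c^\infty(\R^N)$ preserves $\mathcal H$. A partition of unity on $\overline\Omega$ therefore gives $z\in\mathcal H$.

\medskip
\noindent\textbf{Part 2.} \textit{Completion of the proof.}

Take compactly supported Lipschitz functions $\varphi_n\to z$ in $\mathcal H$. Then $(\varphi_n)_+\to z$ weakly in $\mathcal H$. By \eqref{picone} for the pair $U,u$,
\[
\int u^2\nabla z\cdot\nabla(\varphi_n)_+\le0.
\]
In the limit we get $\nabla z=0$, so $U=\lambda u$ for a constant $\lambda\ge1$. The equation then gives $h(\lambda u)=h(u)$. Since $h$ is strictly increasing on $[t_1,\infty)$, it follows that $\lambda=1$. \qed

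\section{Proof of Theorem \ref{sharp}}

For $p>1$ put $\beta=2/(p-1)$ and $\zeta_p(x)=(1-|x|^2)^{-\beta}$. A direct computation shows that $\Delta\zeta_p\asymp\zeta_p^{\,p}$ in $B_1$.

\medskip
\noindent\textit{Proof of} (i).
Condition (D$_k$) follows from the smoothness of $\Sigma$ and $\partial B_1$. Let $U$ be the maximal solution. Since $\beta>N-2$, there is $c>0$ such that $c|x-y|^{-\beta}$ solves (NE0) in $\R^N\setminus\{y\}$. For $y\in\Sigma$ this is a subsolution of (NE) in $\Omega$. Hence
\begin{equation}\label{strong}
U\ge c\,\delta^{-\beta}\quad\text{near }\Sigma.
\end{equation}

In a thin tube $T=\{0<\dist(x,\Sigma)<\rho\}$, the function $\delta$ is smooth and $\Delta\delta=(k-1)/\delta+O(1)$. Let $a=(k-2)/2$ and $0<\alpha<\mu/(2a)$. Since $\mu\le a^2$, we have $\alpha<a<\beta$. The functions
\[
w=\delta^{-\alpha},\qquad z=\delta^{-a}|\log\delta|^{1/2}
\]
satisfy
\[
\frac{\delta^2\Delta w}w=\alpha^2-2a\alpha+O(\delta),\qquad
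\frac{\delta^2\Delta z}z=-a^2-\frac1{4\log^2\delta}+O(\delta),
\]
and $\delta^2w^{p-1}\to0$ at $\Sigma$. So, if $\rho$ is small, $\eps w$ is a subsolution in $T$ for $0<\eps\le1$, and $Mz$ is a supersolution in $T$ for all $M>0$.

Fix $c'>0$ so small that $c'\zeta_p$ is a subsolution in $\Omega$, and define
\[
\underline u=\begin{cases}\max\{c'\zeta_p,\eps w\}&\text{in }T,\\ c'\zeta_p&\text{in }\Omega\setminus T,\end{cases}
\qquad
\overline u=\begin{cases}\min\{U,Mz\}&\text{in }T,\\ U&\text{in }\Omega\setminus T.\end{cases}
\]
Choose $\eps$ so small and $M$ so large that $\eps w<c'\zeta_p$ and $Mz>U$ on $\Omega\cap\partial T$, and $\underline u\le Mz$ in $T$. Then $\underline u$ is a subsolution which tends to $\infty$ at $\partial\Omega$, and $\overline u$ is a supersolution. By the maximality of $U$, $\underline u\le\overline u$. A solution lying between them is large. It is at most $Mz$ in $T$, so by \eqref{strong} it differs from $U$. \qed

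\medskip
\noindent\textit{Proof of} (ii).
Write $\zeta=\zeta_2$. Let $J$ be the radial solution of $\Delta J+J=0$ in $\R^N$ with $J(0)=1$. It satisfies $|J|\le1$ and changes sign. Fix $\rho>0$ and $\theta\in(0,\frac14]$ such that $J=-4\theta$ on $\partial B_\rho$. The function $Z=1-\theta-J/2$ satisfies
\[
\Delta Z+Z=1-\theta,\qquad Z\ge\tfrac14,\qquad Z(0)<1,\qquad Z=1+\theta\ \text{ on }\partial B_\rho.
\]
Put $z(x)=Z(\sqrt\mu\,x)$ in $B'=B_{\rho/\sqrt\mu}$. If $\mu$ is large, then $B'\Subset B_1$ and
\[
L_\mu z=\mu(1-\theta)+\mu(\delta^{-2}-1)z\le\mu(1-\theta/2)\quad\text{in }B'.
\]
Extend $z$ smoothly to $B_1$ so that $z>1+\theta/2$ outside $B'$ and $z=\zeta$ near $\partial B_1$. Since $L_\mu\zeta\asymp\zeta^2$, there is $C>\mu$ such that $L_\mu z\le Cz^2$ in $B_1$.

Choose a smooth $f$ with $f'>0$ on $(0,\infty)$, $f(t)=t^2$ near $0$, and
\[
f(\tfrac14)=\mu(1-\theta/2),\qquad f(1)=\mu,\qquad f(t)=Ct^2\ \text{ for }t\ge1+\theta/2.
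\]
Then $z$ is a supersolution, and the constant $1$ is a subsolution because $\delta\le1$. Since $f(t)\asymp t^2$ on $(0,\infty)$, $\eps\zeta$ is a subsolution lying below $z$ for small $\eps>0$, and $M\zeta$ is a supersolution for large $M$. Hence there are solutions $u_1,u_2$ with
\[
\eps\zeta\le u_1\le z,\qquad\max\{1,\eps\zeta\}\le u_2\le M\zeta.
\]
Both are large, and $u_1(0)<1\le u_2(0)$. \qed

\end{document}
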